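\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Periods of non-QRT Mappings of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
An integrable birational map of the plane may permute its elliptic curves with some period $k$ instead of preserving them. We determine all possible pairs $(m,k)$, where $m$ is the Halphen index of the pencil, and reduce the maps with $m=1$, $k\ge2$ to fourteen normal forms. Maps with $k\ge 2$ exist for every $m$, which settles a problem of Carstea and Takenawa. An iterate can be a QRT map only if $k\le5$, and we give explicit square, cube, fourth and fifth roots of QRT maps. Real maps have $k\le3$, and this bound is attained.
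\end{abstract}

\maketitle

\section{Introduction}

The maps of Quispel, Roberts and Thompson \cite{QRT} are the standard integrable maps of the plane. They preserve each curve of a biquadratic pencil and act on it as a translation \cite{Tsuda,Dui}. Integrable maps with invariants of higher degree were found in \cite{HBQC,HKY,JGTR}. In many of them a biquadratic ratio $I$ changes sign at each step, so that only $I^2$ is conserved. Kassotakis and Joshi \cite{KJ} built 9-parameter and 13-parameter families of such non-QRT maps. They ended by proposing the study of maps for which the third, or a higher, iterate is a QRT map.

Roberts and Jogia \cite{RJ} then described the difference equations that send one biquadratic curve to another, and more maps of period two were obtained in \cite{JK}. Cima and Zafar \cite{CZ} found a quadratic map whose invariant is a fifth power $I^5$. Carstea and Takenawa \cite{CT} sorted integrable maps by the index $m$ of their Halphen pencil and by whether they move its curves (their class ii-$m$). They gave examples in the classes ii-1 and ii-2, and left existence for $m\ge3$ open. On the geometric side, Karayayla \cite{Kar} classified the automorphism groups of rational elliptic surfaces with a section. Dolgachev and Martin \cite{DM} related the automorphisms of a surface of any index to those of its Jacobian, but did not classify the actions on the base.

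In this paper we find all the periods $k$ with which a map of infinite order can permute a pencil of elliptic curves. The answer, for each index $m$, is
\begin{equation}\label{answer}
\begin{array}{c|l}
m & \text{periods } k\\ \hline
1 & 1,2,3,4,5,6,7,8,9,12\\
2 & 1,2,3,4,6,8,12\\
3 & 1,2,3,4,6,9,12\\
\ge4 & 1,2,3,4
\end{array}
\end{equation}
We also answer the question of \cite{KJ}: a map of period $k$ with a QRT iterate exists if and only if $k\le5$. The method is to pass to the quotient of the Jacobian surface, which must carry a section of infinite order. This reduction is made in Section 2. Section 3 gives the normal forms. Section 4 completes the proof of (\ref{answer}) and gives an explicit map in every class ii-$m$. Roots of QRT maps and real maps are treated in Section 5, and Section 6 contains the conclusions.

\section{From non-QRT Mappings to Elliptic Surfaces}

We work over $\C$.

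\begin{Def}
Let $\phi$ be a birational map of the plane of infinite order. Let $I$ be a rational function whose general level curve is irreducible of genus one, and suppose that
\[
I\circ\phi=h\circ I
\]
for a homography $h$ of finite order $k$. We call $k$ the \emph{period} of $\phi$. If $k\ge2$, we call $\phi$ a \emph{non-QRT map}.
\end{Def}

The maps that have a period are exactly those whose degrees grow quadratically under iteration; if $h$ has infinite order, the degrees are bounded \cite{Giz,DF}. We choose the pencil parameter $t=I$ so that $h(t)=\zeta t$, with $\zeta$ a primitive $k$-th root of unity. Then $I^k$ is an invariant.

We shall use the following standard facts, for which see \cite[Chapter 4]{CDL}, \cite[Sections 2, 3]{DM} and \cite{SS}.

(a) The map $\phi$ is an automorphism of the relatively minimal model $X\to\PP^1$ of the pencil. This has at most one multiple fibre. Its multiplicity $m$ is the \emph{index}, and $m=1$ when there is none. The Jacobian $J$ of $X$ is a rational elliptic surface
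\begin{equation}\label{weier}
\eta^2=\xi^3+A(t)\xi+B(t),\qquad \deg A\le4,\quad \deg B\le6,
\end{equation}
and $X\cong J$ when $m=1$. Each section $P$ of $J$ acts on $X$ by a translation $\tau_P$. The map $\phi$ induces an automorphism $\sigma$ of $J$ that covers $h$ and preserves the zero section, and $\phi\tau_P\phi^{-1}=\tau_{\sigma P}$. We write $J_c$ for the fibre over $c\in\PP^1$, and $J_c^0$ for the identity component of the group of its smooth points.

(b) Put $\theta_c(J)=\min(\frac14\ord_cA,\frac16\ord_cB)$, where $\ord_\infty A=4-\deg A$ and $\ord_\infty B=6-\deg B$. We take (\ref{weier}) minimal, which means that $\theta_c(J)<1$ for all $c$. The value of $\theta$ determines the Kodaira type and a number $\nu(\theta)$:
\[
\begin{array}{c|cccccccc}
\theta&0&1/6&1/4&1/3&1/2&2/3&3/4&5/6\\ \hline
\text{type}&\mathrm I_n&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm I_n^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\
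\nu&0&0&1&2&4&6&7&8
\end{array}
\]
The number $n_c$ of components of $J_c$ is at least $\nu+1$, with equality if the $j$-invariant is finite at $c$. The group of sections has rank $8-\sum_c(n_c-1)$. Its torsion subgroup injects into the group of smooth points of every fibre.

\begin{lemma}\label{lem1}
There is an integer $v$ with $0\le v<k$ such that
\begin{equation}\label{sigma}
\sigma(\xi,\eta,t)=(\zeta^{-2v}\xi,\ \zeta^{-3v}\eta,\ \zeta t).
\end{equation}
Moreover $\phi^k=\tau_Q$, where $Q$ is a $\sigma$-invariant section of infinite order.
\end{lemma}

\begin{proof}
Since (\ref{weier}) is minimal, $\sigma$ has the form $(u^2\xi,u^3\eta,\zeta t)$ with $u$ constant. The map $\phi^k$ preserves each fibre and acts on it with linear part $u^k$. An automorphism of a genus one curve whose linear part is not $1$ has order at most $6$. Hence $u^k=1$, and $\phi^k=\tau_Q$ with $Q$ of infinite order. Since $\phi$ commutes with $\phi^k$, we have $\sigma Q=Q$.
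\end{proof}

The orbits of $\tau_Q$ are Zariski dense in the very general fibres. So $\C(I)$ is the field of all rational functions that are invariant under some iterate of $\phi$. In particular $k$ and $m$ are invariants of birational conjugacy.

From now on $k\ge2$. In the coordinates $(\xi/t^2,\eta/t^3,1/t)$ the map $\sigma$ again has the form (\ref{sigma}), with $\zeta$ and $v$ replaced by $\zeta^{-1}$ and $k-1-v$. We therefore put
\[
\zeta_0=\zeta,\qquad \zeta_\infty=\zeta^{-1},\qquad v_0=v,\qquad v_\infty=k-1-v .
\]
For $c=0,\infty$, the map $\sigma$ acts on $J_c^0$ as the group automorphism that multiplies the invariant differential by $\zeta_c^{\,v_c}$. The order of this automorphism is the denominator of $v_c/k$.

The map (\ref{sigma}) preserves (\ref{weier}) if and only if $t^{4v}A$ and $t^{6v}B$ are polynomials in $s=t^k$. Call them $A_0(s)$ and $B_0(s)$.

\begin{lemma}\label{lem2}
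The equation $\eta^2=\xi^3+A_0(s)\xi+B_0(s)$ is a minimal equation of a rational elliptic surface $S$, whose sections are the $\sigma$-invariant sections of $J$. The numbers $\theta_c:=\theta_c(S)$ satisfy
\begin{equation}\label{theta}
k\,\theta_c=v_c+\theta_c(J),\qquad c=0,\infty .
\end{equation}
\end{lemma}

\begin{proof}
The functions $t^{2v}\xi$, $t^{3v}\eta$ and $s$ generate the field of $\sigma$-invariant functions on $J$ and satisfy the stated equation. This gives the claim on sections. Since $v+1\le k$, we have $\deg A_0\le4$ and $\deg B_0\le6$. For $c=0,\infty$,
\[
k\ord_cA_0=4v_c+\ord_cA,\qquad k\ord_cB_0=6v_c+\ord_cB .
\]
This proves (\ref{theta}), and hence $\theta_c<1$. At all other points $s=t^k$ is unramified, so the equation is minimal there too.
\end{proof}

\section{Fourteen Families of non-QRT Maps}

By Lemmas \ref{lem1} and \ref{lem2}, the surface $S$ has positive rank. This condition leaves only finitely many values of $(k,v)$.

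\begin{table}[ht]
\small
\[
\begin{array}{cc|l|l|cc|c|c|c}
k&v&A&B&\theta_0&\theta_\infty&\text{rank}&d&m\ge2\\ \hline
2&0&a_0+a_2t^2+a_4t^4&b_0+b_2t^2+b_4t^4+b_6t^6&0&1/2&4&5&\text{all}\\
3&0&a_0+a_3t^3&b_0+b_3t^3+b_6t^6&0&2/3&2&3&\text{all}\\
3&1&a_2t^2&b_0+b_3t^3+b_6t^6&1/3&1/3&4&2&3\\
4&0&a_0+a_4t^4&b_0+b_4t^4&0&3/4&1&2&\text{all}\\
4&1&a_0+a_4t^4&b_2t^2+b_6t^6&1/4&1/2&3&2&2\\
5&1&t&t^4&1/4&2/3&1&0&\text{none}\\
6&1&a_2t^2&b_0+b_6t^6&1/6&2/3&2&1&3\\
6&2&a_4t^4&b_0+b_6t^6&1/3&1/2&2&1&2,3\\
7&1&t^3&t&1/6&3/4&1&0&\text{none}\\
8&1&t^4&t^2&1/6&3/4&1&0&2\\
8&2&1&t^4&1/4&2/3&1&0&2\\
9&2&t&t^6&1/4&2/3&1&0&3\\
12&2&t^4&1&1/6&3/4&1&0&2\\
12&3&1&t^6&1/4&2/3&1&0&2,3
\end{array}
\]
\caption{The fourteen families. The values of $\theta_0$, $\theta_\infty$ and of the rank of $S$ are those for general coefficients, and $d$ is the number of moduli. The last column is obtained in Section 4.}\label{tab}
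\end{table}

\begin{prop}\label{prop14}
Let $\phi$ be a non-QRT map of any index. After a rescaling of the coordinates, and possibly the change $t\to1/t$, the pair $(J,\sigma)$ is given by (\ref{weier}), (\ref{sigma}) and a row of Table \ref{tab}. Conversely, for general coefficients in any row, $S$ has the positive rank shown there.
\end{prop}

\begin{proof}
We may assume that $\theta_0\le\theta_\infty$. By (\ref{theta}),
\begin{equation}\label{floor}
v=\lfloor k\theta_0\rfloor,\qquad \lfloor k\theta_0\rfloor+\lfloor k\theta_\infty\rfloor=k-1 .
\end{equation}
Since $S$ has positive rank, $\nu(\theta_0)+\nu(\theta_\infty)\le7$. By the list in (b), it follows that $\theta_0\le\alpha$ and $\theta_\infty\le\beta$ for one of the three pairs
\[
(\alpha,\beta)=(\tfrac16,\tfrac34),\quad(\tfrac14,\tfrac23),\quad(\tfrac13,\tfrac12).
\]
In each case $\alpha+\beta<1$, so $\lfloor k\alpha\rfloor+\lfloor k\beta\rfloor\le k-1$. Comparison with (\ref{floor}) shows that equality holds and that $v=\lfloor k\alpha\rfloor$. Equality implies $k(1-\alpha-\beta)\le1$, that is, $k\le12$ for the first two pairs and $k\le6$ for the third. Testing these values of $k$ gives the following solutions $(k,v)$:
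\[
\begin{array}{ll}
(\tfrac16,\tfrac34):&(2,0),(3,0),(4,0),(6,1),(7,1),(8,1),(12,2),\\[1mm]
(\tfrac14,\tfrac23):&(2,0),(3,0),(4,1),(5,1),(6,1),(8,2),(9,2),(12,3),\\[1mm]
(\tfrac13,\tfrac12):&(2,0),(3,1),(4,1),(6,2).
\end{array}
\]
These are the fourteen rows. The monomials allowed in $A$ and $B$ are the $t^i$ and $t^j$ with $i+4v\equiv j+6v\equiv0\pmod k$.

We note one degenerate case:
\begin{equation}\label{deg}
\text{if } \theta_0(J)+\theta_\infty(J)=1,\ \text{ then } S \text{ has rank } 0 .
\end{equation}
Indeed (\ref{theta}) then gives $\theta_0+\theta_\infty=1$, and $\nu(\theta)+\nu(1-\theta)=8$. This applies when one of $A,B$ is zero and the other is a monomial. So in the rows with only two monomials both coefficients are non-zero, and they can be scaled to $1$.

Conversely, take general coefficients in any row. Then (\ref{theta}) gives the listed $\theta_0$ and $\theta_\infty$. Where one of these is $0$ or $1/2$, the fibre of $J$ is smooth, so the $j$-invariant is finite at both points. The polynomials $A_0$, $B_0$ have no common non-zero root, and $A_0^3/B_0^2$ is not constant. After multiplying $A$ by a general constant, $-27/4$ is not a critical value of $A_0^3/B_0^2$. The non-zero roots of $4A_0^3+27B_0^2$ are then simple, so all fibres of $S$ over $s\ne0,\infty$ are irreducible. The rank is therefore $8-\nu(\theta_0)-\nu(\theta_\infty)$, as listed.
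\end{proof}

\begin{corollary}\label{cor1}
Up to birational conjugacy, the non-QRT maps of index one are exactly the maps
\[
\phi=\tau_P\circ\sigma ,
\]
where $(J,\sigma)$ belongs to Table \ref{tab} and $P$ is a section for which $P+\sigma P+\dots+\sigma^{k-1}P$ has infinite order. Their periods are $2,\dots,9$ and $12$, and all of these occur.
\end{corollary}

\begin{proof}
If $X=J$, then $\phi\sigma^{-1}$ preserves each fibre and has linear part $1$, so it is a translation $\tau_P$. The map $(\tau_P\sigma)^k$ is the translation by the stated sum. For existence take $P$ invariant and of infinite order. Since $J$ is rational, $\tau_P\sigma$ is conjugate to a map of the plane.
\end{proof}

\begin{rem}
The number $d$ is the number of coefficients allowed in $A$ and $B$, less two for the scalings of $t$ and of $(\xi,\eta)$. A given pair $(J,\sigma)$ carries only countably many maps. So maps of period two, such as those of \cite{KJ}, have at most five essential parameters, and maps of period $5,7,8,9$ or $12$ have none. Viewed only as surfaces with a finite symmetry, the entries of Table \ref{tab} fall under the classification in \cite{Kar}. Proposition \ref{prop14} selects the symmetries that are induced by a map of infinite order.
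\end{rem}

\begin{ex}
In the rows $(5,1)$, $(8,2)$, $(9,2)$ and $(12,3)$ the surface $S$ is $\eta^2=\xi^3+s\xi+s^2$. Its fibres III and IV$^*$ allow torsion of order dividing $2$ and $3$ respectively, so it has no torsion. Hence its section $(0,s)$ has infinite order. For instance, on $\eta^2=\xi^3+\xi+t^6$, the translation by $(0,t^3)$ composed with
\[
(\xi,\eta,t)\mapsto(-\xi,\ \zeta^3\eta,\ \zeta t),\qquad \zeta=e^{2\pi i/12},
\]
is a non-QRT map of period $12$.
\end{ex}

\section{Non-QRT Maps of Higher Index}

We recall the Ogg--Shafarevich description of the surfaces with a given rational Jacobian $J$; see \cite[Chapter 4]{CDL} and \cite[Section 2]{DM}. The torsors under the generic fibre of $J$ are classified by the families $(\gamma_c)$ of torsion points $\gamma_c\in J_c^0$, almost all zero, and every such family occurs. The fibre of the corresponding surface over $c$ has multiplicity equal to the order of $\gamma_c$. The surface is rational if and only if at most one $\gamma_c$ is non-zero.

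The local invariant is defined as follows, with $w$ a local parameter at $c$. A point $\gamma\in J_c^0$ of order $m$ lifts uniquely to a point of order $m$ over $\C((w))$. The corresponding class is represented by the homomorphism that sends the generator $w^{1/m}\mapsto e^{2\pi i/m}w^{1/m}$ of the Galois group of $\C((w^{1/m}))$ to this lift.

The necessity of the condition in the next proposition is also contained in \cite[Theorem 1.1]{DM}.

\begin{prop}\label{propm}
Let $(J,\sigma)$ be a pair from Table \ref{tab} for which $S$ has positive rank, and let $m\ge2$. A non-QRT map of index $m$ inducing $(J,\sigma)$ exists if and only if $\sigma$ fixes a point of order $m$ in $J_0^0$ or in $J_\infty^0$.
\end{prop}

\begin{proof}
Let $X$ be the surface defined by a single point $\gamma\in J_c^0$ of order $m$. Transporting $X$ by $\sigma$ gives a torsor $X^\sigma$ with its multiple fibre over $h(c)$. An automorphism of $X$ inducing $\sigma$ is the same thing as an isomorphism of torsors $X^\sigma\cong X$. Such an isomorphism requires $h(c)=c$, that is, $c=0$ or $\infty$.

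At such a point $h$ acts by $w\mapsto\zeta_cw$. This extends to a scaling of $w^{1/m}$, which commutes with the Galois group. So the local invariant of $X^\sigma$ is $\sigma\gamma$. Hence $\sigma$ is induced by an automorphism $\phi_0$ of $X$ if and only if $\sigma\gamma=\gamma$.

It remains to find such an automorphism of infinite order. Since $\sigma^k$ is the identity, $\phi_0^k$ is a translation $\tau_{Q_0}$. Let $P$ be an invariant section of infinite order. Then $(\tau_P\phi_0)^k=\tau_{Q_0+kP}$, so at least one of $\phi_0$ and $\tau_P\phi_0$ has infinite order. Since $X$ is rational, this gives the required map of the plane.
\end{proof}

\begin{corollary}\label{cormain}
A map of index $m$ and period $k$ exists if and only if $(m,k)$ appears in (\ref{answer}).
\end{corollary}

\begin{proof}
Let $m,k\ge2$ and $c\in\{0,\infty\}$. If $J_c^0$ has non-zero torsion, then $J_c$ is of type $\mathrm I_n$, and $\theta_c=v_c/k$ by (\ref{theta}). In a given row, $\theta_c$ is at least $v_c/k$ and is smallest for general coefficients. So this case arises only if the tabulated value of $k\theta_c$ is an integer. When it is, the general member of the row has a smooth fibre $J_c$.

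The order of $\sigma$ on $J_c^0$ is then the denominator of $\theta_c$. An automorphism of an elliptic curve of order $2$, $3$, $4$ or $6$ has as its group of fixed points $(\mathbb Z/2)^2$, $\mathbb Z/3$, $\mathbb Z/2$ or $0$ respectively. The only non-trivial automorphism of $\C^*$ fixes just $\pm1$. By Proposition \ref{propm}, the possible indices are therefore
\[
\begin{array}{c|cccc}
\theta_c=v_c/k&0&1/4,\ 1/2,\ 3/4&1/3,\ 2/3&1/6\\ \hline
m\ge2&\text{all}&2&3&\text{none}
\end{array}
\]
and they are all attained for general coefficients. This gives the last column of Table \ref{tab}. Together with Corollary \ref{cor1} it proves (\ref{answer}) for $k\ge2$. For $k=1$, take the square of a map of period two.
\end{proof}

In particular, none of the classes ii-$m$ of \cite{CT} is empty. The next example shows this by a formula. The idea of composing a $q$-Painlev\'e evolution with a symmetry was used in \cite{CT} for $m=2$.

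\begin{ex}\label{exm}
Let $m\ge1$ and let $\rho$ be a primitive $4m$-th root of unity. Put $\alpha_n=\alpha\rho^n$ and $\beta_n=\beta\rho^n$, where $\alpha,\beta$ are general and $\alpha\beta$ is not a root of unity. Consider
\begin{equation}\label{qp}
x_{n+1}x_{n-1}=\frac{(x_n-\alpha_n)(x_n-\beta_n)}{(1-\alpha_nx_n)(1-\beta_nx_n)} .
\end{equation}
We claim that the autonomous map
\[
\phi:(x_0,x_1)\mapsto\Big(\frac1{x_{4m}},\frac1{x_{4m+1}}\Big)
\]
has index $m$ and period $2$.

Write $\psi_n:(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ and $\kappa(x,y)=(1/x,1/y)$. These maps commute. Let $X_n$ be the blow-up of $\PP^1\times\PP^1$ at the points
\[
(0,\alpha_n),\quad(0,\beta_n),\quad(\alpha_{n-1},0),\quad(\beta_{n-1},0)
\]
and at their four images under $\kappa$. Since $\alpha_n\beta_n=\alpha_{n-1}\beta_{n+1}=\beta_{n-1}\alpha_{n+1}$, the map $\psi_n$ is an isomorphism $X_n\to X_{n+1}$. The lines $x,y=0,\infty$ form an anticanonical cycle on $X_n$, with $q$-parameter $(\alpha_n\beta_n/\alpha_{n-1}\beta_{n-1})^2=\rho^4$. This is a primitive $m$-th root of unity, so $X_n$ carries a Halphen pencil of index $m$ \cite{Sakai}, \cite[Sections 2 and 3.1]{CT}.

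The pencil is given by $I_n=G_n/(xy)^m$, where $G_n$ has bidegree $(2m,2m)$ and meets the four lines only at the eight points, with multiplicity $m$. Normalise $G_n(0,0)=1$. Then
\begin{align*}
G_n(x,0)&=(1-x/\alpha_{n-1})^m(1-x/\beta_{n-1})^m,\\
G_n(0,y)&=(1-y/\alpha_n)^m(1-y/\beta_n)^m,
\end{align*}
and the coefficient of $x^{2m}$ in $G_n$ is $(\alpha_{n-1}\beta_{n-1})^{-m}(1-\alpha_ny)^m(1-\beta_ny)^m$. So the coefficient of $x^{2m}y^{2m}$ is $\rho^{2m}=-1$.

Both $I_n\circ\kappa$ and $I_{n+1}\circ\psi_n$ are affine functions of $I_n$, because $\kappa$ and $\psi_n$ preserve the cycle. The coefficient just found shows that $I_n\circ\kappa=-I_n$, after a constant is added to $I_n$. Then $I_{n+1}\circ\psi_n$ is also odd under $\kappa$, so it is a constant multiple of $I_n$. As $y\to0$ we have $\psi_n(x,y)\to(0,\alpha_n\beta_n/x)$. Comparing the coefficients of $y^{-m}$ shows that the constant is $(\alpha_{n-1}\beta_{n-1}/\alpha_n\beta_n)^m=-1$. Thus $\Phi=\psi_{4m}\circ\dots\circ\psi_1$ preserves $I_1$, and $\phi=\kappa\circ\Phi$ sends $I_1$ to $-I_1$.

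Finally, four steps starting with $\psi_n$ send $(x,0)$ to $(x/(\alpha_n\beta_n\alpha_{n+2}\beta_{n+2}),0)$. So $\Phi$ acts on the line $y=0$ as multiplication by $(\alpha\beta)^{-2m}$ times a root of unity. Hence $\phi^2=\Phi^2$ has infinite order.
\end{ex}

\section{Roots of QRT Maps}

By a QRT map we mean the composition $i_2\circ i_1$, where $i_1$ changes $x$ and $i_2$ changes $y$ along the curves of a biquadratic pencil. If $m=1$, then $\phi^k$ is always a translation along the curves of a cubic pencil. It is a much stronger condition that an iterate of $\phi$ be a QRT map.

\begin{prop}\label{propobs}
Suppose that an iterate $\phi^n$, $n\ge1$, of a non-QRT map is birationally conjugate to a QRT map $T$. Then $m=1$, and the fibre $J_c$ is reducible for each $c\in\{0,\infty\}$ with $v_c\ne0$.
\end{prop}

\begin{proof}
Identify $\phi^n$ with $T$. The biquadratic invariant of $T$ lies in $\C(I)$, so its general level curve has a component of genus one. A biquadratic curve with such a component is smooth and irreducible. Hence the biquadratic pencil is the pencil of $I$, and $k$ divides $n$. The surface $X$ is the blow-up of $\PP^1\times\PP^1$ at the eight base points. The last exceptional curve is a section, so $m=1$. On the generic fibre $T$ is the translation by the class of $\cO(1,-1)$, and by Lemma \ref{lem1} it is the translation by $(n/k)Q$.

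Suppose that $J_c$ is irreducible and $v_c\ne0$. On the connected group $J_c^0$ the map $\phi$ has the form $z\mapsto\sigma z+P(c)$ with $\sigma\ne1$. Since $1-\sigma$ is surjective, $\phi$ has a fixed point in $J^0_c$. Therefore $Q(c)=0$. Divisors supported on fibres restrict trivially to the irreducible fibre $J_c$. It follows that $\cO(1,-1)$ is trivial on $J_c$.

On the other hand, $J_c$ maps birationally onto an irreducible biquadratic curve $C$. Both have arithmetic genus one, so they are isomorphic. In the exact sequence
\[
0\to\cO(-1,-3)\to\cO(1,-1)\to\cO_C(1,-1)\to0
\]
we have $H^0(\cO(1,-1))=0$ and $H^1(\cO(-1,-3))=0$. So $\cO_C(1,-1)$ has no non-zero section, which is a contradiction.
\end{proof}

\begin{corollary}\label{corobs}
If an iterate of a non-QRT map is conjugate to a QRT map, then $(k,v)$ is one of $(2,0)$, $(3,0)$, $(4,1)$, $(5,1)$. In particular $k\le5$. For $k=4$ and for $k=5$ the surface $J$ is unique.
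\end{corollary}

\begin{proof}
We go through the other rows of Table \ref{tab}. In each of them we find an irreducible fibre $J_c$ with $v_c\neq0$.

For $k=8,9,12$, one of $J_0,J_\infty$ is smooth, and for $k=7$ the fibre $J_0$ is of type II. In row $(6,2)$, minimality gives $b_0\ne0$, so $J_0$ is smooth. In rows $(3,1)$ and $(6,1)$, statement (\ref{deg}) shows that $b_0\ne0$ or $b_6\ne0$, so $J_0$ or $J_\infty$ is smooth. In row $(4,0)$, if $a_4=0$ then $\theta_\infty=5/6$ and $S$ has rank $0$. So $a_4\ne0$ and $J_\infty$ is smooth.

In row $(4,1)$ both fibres must be singular, so $a_0=0$ and $4a_4^3+27b_6^2=0$. Minimality gives $b_2\ne0$, and (\ref{deg}) gives $a_4b_6\ne0$. After scaling, $A=-3t^4$ and $B=t^2+2t^6$. Row $(5,1)$ consists of a single surface.
\end{proof}

\begin{rem}
For general coefficients in row $(2,0)$, the fibre $J_\infty$ is smooth. So even for period two, a general non-QRT map has no QRT iterate in the strict sense used here. The 9-parameter maps of \cite{KJ}, whose squares are the antisymmetric QRT maps, are special in this respect.
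\end{rem}

We now show that the bound $k\le5$ is attained. Let $\omega$ and $\varepsilon$ be primitive cube and fifth roots of unity, and let $\alpha\ne0$ not be a root of unity. Take $I=N/D$ and a linear map $\sigma$ from the following list:
\begin{equation}\label{roots}
\begin{array}{c|c|c|c|c}
k&N&D&\sigma(x,y)&I\circ\sigma\\ \hline
2&x^2y-y&x^2+y^2-x-1&(x,-y)&-I\\
3&x^2y-1&(x-y)(x-\alpha y)&(\omega x,\omega y)&\omega I\\
4&x^2y-x&x^2-y^2&(ix,-iy)&-iI\\
5&x^2y-1&y^2-x&(\varepsilon^2x,\varepsilon y)&\varepsilon^3I
\end{array}
\end{equation}
The curves $C_t:F=N-tD=0$ are both biquadratic and cubic, and they all pass through $r=(1,1)$. Let $\iota_r$ be the Manin involution \cite{Dui,KMQ}, which sends a point $z\in C_t$ to the third intersection of $C_t$ with the line through $r$ and $z$. The cubic part of $F$ is $x^2y$, so the product of the roots along this line gives
\[
\iota_r(x,y)=\Big(1+\frac{M}{(x-1)(y-1)},\ 1+\frac{M}{(x-1)^2}\Big).
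\]
Here $M=(x-1)F_x(1,1)+(y-1)F_y(1,1)$, evaluated at $t=I(x,y)$.

\begin{prop}\label{proproots}
In each row of (\ref{roots}), the map $\phi=i_2\circ\iota_r\circ\sigma$ is a non-QRT map of period $k$, and $\phi^k$ is the QRT map $i_2\circ i_1$ of $I$.
\end{prop}

\begin{proof}
Regard $C_t$ as a cubic in $\PP^2$. Let $p$ and $e$ be the points at infinity of the vertical and of the horizontal lines. The only base point at which $C_0$ is singular is $p$, and $C_\infty$ is smooth there. So the general $C_t$ is smooth, by Bertini's theorem. If $L$ denotes the class of a line section, the line at infinity gives $L\sim2p+e$.

Put $r_j=\sigma^j(r)$. We claim that on $C_t$
\begin{equation}\label{trace}
r_0+\dots+r_{k-1}\sim(k-1)p+e .
\end{equation}
For $k=2$, the line $x=1$ cuts out $r_0+r_1+p$. For $k=3$, the line $y=x$ cuts out $r_0+r_1+r_2$. For $k=4$, let $o$ be the origin. The lines $y=x$, $y=-x$ and $x=0$ cut out $o+r_0+r_2$, $o+r_1+r_3$ and $2o+p$, so the sum is equivalent to $L+p$. For $k=5$, the conic $y^2=x$ cuts out $r_0+\dots+r_4+e$. In each case (\ref{trace}) follows.

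The involutions $i_1$, $i_2$ and $\iota_r$ send $z$ to $L-e-z$, $L-p-z$ and $L-r-z$. Hence $i_2\circ i_1$ is the translation by $e-p$, and $i_2\circ\iota_r$ is the translation by $r-p$. Since $\sigma$ fixes $p$ and has order $k$, the map $\phi^k$ is the translation by $\sum_j(r_j-p)$. This equals $e-p$ by (\ref{trace}).

It remains to prove that $e-p$ has infinite order. For $k=2,3,4$ the fibre over $t=\infty$ is a cycle of rational curves. The sections $e$ and $p$ both meet the same component, namely the line at infinity. So $e-p$ specialises in $\C^*$ to the cross-ratio of $e,p$ with the two nodes on that line. The nodes are the zeros of the quadratic part of $D$, and the cross-ratio is $-1$, $\alpha^{\pm1}$, $-1$ in the three cases. This settles $k=3$. For $k=2,4$ it shows, by (b), that $e-p$ could only be torsion if $2e\sim2p$. The same holds for $k=5$: there $C_0$ is a cuspidal cubic with its cusp at the double base point $p$, so the fibre over $t=0$ is of type III.

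Now $2e\sim2p$ would give $3e\sim L$, so that $e$ would be a flex. The tangent at $e$ is the horizontal line on which the coefficient of $x^2$ in $F$ vanishes. For $k=2,4,5$ the coefficient of $x$ in $F$ is $t$, $-1$, $t$ respectively, and is not zero. So $e$ is not a flex.
\end{proof}

\begin{ex}
The same construction gives a map of period $7$ in plane coordinates. Let $\lambda$ be a primitive seventh root of unity, and put
\[
I=\frac{x^2y-1}{y^2-x^3},\qquad \sigma(x,y)=(\lambda^3x,\lambda y),\qquad \phi=\iota_p\circ\iota_r\circ\sigma,
\]
where $\iota_p$, $\iota_r$ are the Manin involutions of this cubic pencil at $p$ and $r$. Then $I\circ\phi=\lambda^{-2}I$. The base divisor is $r_0+\dots+r_6+2p\sim3L$, so $\phi^7$ is the translation by $3(L-3p)$. The fibre $y^2=x^3$ is of type II, so there are no torsion sections. Also $p$ is not a flex of the general curve. Hence $\phi$ has infinite order. By Corollary \ref{corobs}, none of its iterates is conjugate to a QRT map.
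\end{ex}

\subsection{Real non-QRT mappings}

The maps above with $k\ge3$ have complex coefficients. This cannot be avoided.

\begin{prop}\label{propreal}
A non-QRT map with real coefficients has period $2$ or $3$. If the period is $3$, then $m=1$, $v=1$, and no iterate is conjugate to a QRT map.
\end{prop}

\begin{proof}
The field $\C(I)$ is determined by $\phi$, so it is stable under complex conjugation. The base of the pencil has real points, namely the images of real points of the plane. So the pencil has a real parameter, in which $h$ is a real homography. If $k\ge3$, the two fixed points of $h$ are non-real and conjugate. A multiple fibre would lie over one of them and would not be unique, so $m=1$.

Complex conjugation commutes with $\sigma$ and exchanges the two invariant fibres. It therefore sends the multipliers $\zeta_0$ and $\zeta_0^{\,v_0}$ to $\zeta_\infty$ and $\zeta_\infty^{\,v_\infty}$. Hence $v_0=v_\infty$, that is, $k=2v+1$. The only such row of Table \ref{tab} is $(3,1)$, and Corollary \ref{corobs} gives the last claim.
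\end{proof}

\begin{ex}
Period $3$ occurs with rational coefficients. Let $I=F/G$, where
\[
F=x^2+4xy+y^2-3x^2y^2,\qquad G=x^2+4xy+y^2+6x+6y+3,
\]
and let
\[
\sigma(x,y)=\Big(\frac{-1}{1+x},\ \frac{-1}{1+y}\Big).
\]
The member $G-F=3(x^2y^2+2x+2y+1)$ is smooth in $\PP^1\times\PP^1$, so the general curve has genus one. Substituting $\sigma$ and multiplying by $(1+x)^2(1+y)^2$ sends $F$ to $G$ and $G$ to $-F-G$. Hence $I\circ\sigma=-1/(1+I)$, and this homography has order $3$.

The map $\sigma$ has order $3$ and preserves the pencil and both rulings, so it commutes with the QRT map $T$ of $I$. The involutions $i_1,i_2$ fix the origin, with linear parts $(x,y)\mapsto(-x-4y,y)$ and $(x,y)\mapsto(x,-y-4x)$. The product of these has trace $14$, so $T$ has infinite order. Thus $\phi=\sigma\circ T$ is a non-QRT map of period $3$, with $\phi^3=T^3$.
\end{ex}

\section{Conclusions}

The period two that appears in the families of \cite{KJ} is one of nine possible non-trivial periods. The list (\ref{answer}) gives all of them, index by index, for every birational map of the plane with quadratic degree growth. The periods $5$ and $7$ occur only in index one, and only $2$, $3$ and $4$ occur in every index. A QRT map of infinite order can have a root that permutes its curves with period $2$, $3$, $4$ or $5$, and with no higher period. Over the reals only the first of these is possible.

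Our maps of periods $6$, $8$, $9$ and $12$ are given on Weierstrass surfaces, and those with $m\ge2$ and $k\ge3$ are obtained from the theory of torsors. It would be useful to have formulas of low degree for them in plane coordinates, comparable to (\ref{qp}) and (\ref{roots}).

\end{document}
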